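\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\hh}{\tfrac12}
\newcommand{\Vol}{\operatorname{Vol}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Quantum $6j$ symbols and spherical tetrahedra by residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the Taylor--Woodward asymptotics of the $6j$
symbols for $U_q(\mathfrak{sl}_2)$, with some corrections to the statement.
The non-degenerate and flat cases both come from one contour integral of a
finite product of sines.
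\end{abstract}

\maketitle

\section{Introduction}

Fix a real number $r>2$ and half-integers $j_{ab}\in[0,(r-2)/2]$, $1\le a<b\le4$,
attached to the edges of a tetrahedron. For a positive integer $k$ put
$r(k)=k(r-2)+2$ and
\[
s(k)=\left\{\begin{matrix} kj_{12}&kj_{23}&kj_{13}\\ kj_{34}&kj_{14}&kj_{24}
\end{matrix}\right\}_{q=\exp(\pi i/r(k))}.
\]
We consider only those $k$ for which the labels $kj_{ab}$ on each face have
integer sum, since otherwise the symbol is zero. The behavior of $s(k)$ for large
$k$ is governed by the tetrahedra $\tau$ and $\tau(k)$ in the unit sphere $S^3$
with edge lengths
\[
l_{ab}=\frac{2\pi j_{ab}}{r-2},\qquad l_{ab}(k)=\frac{2\pi(kj_{ab}+\hh)}{r(k)} .
\]

For $q=1$ the relation with Euclidean tetrahedra was predicted by Ponzano and
Regge \cite{PR} and established by Roberts \cite{Ro}. The spherical case, partly
anticipated by Mizoguchi and Tada \cite{MT}, is the main theorem of Taylor and
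Woodward \cite{TW}. They compare approximate solutions of the Schulten--Gordon
recursion \cite{SG}, obtain initial conditions from Roberts' theorem through a
Euclidean limit, and reach flat tetrahedra with the turning point theory of
\cite{GBV}. March\'e and Paul \cite{MP} recovered the non-degenerate case from the
semiclassical analysis of Toeplitz operators; see also Detcherry \cite{De}.

The proof below needs none of these tools. It starts from Racah's formula and uses
the residue theorem, Stirling's formula, Laplace's method and Schl\"afli's formula.
There are two main steps. First, the Racah sum is the sum of the residues of a
finite product of sines and their reciprocals, so no quantum dilogarithm is
required. Second, a path through the saddle point is obtained by minimizing the
real part of the phase on each vertical line. The minimum is unique because a
polynomial of degree seven has at most seven roots. The saddle is quadratic if
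$\tau$ is non-degenerate and cubic if $\tau$ is flat, and the same path serves for
both.

The closest earlier argument is that of Gurau \cite{Gu}, who computed the saddle
point contributions to the Racah sum at $q=1$. He treats the alternating sum as a
Riemann sum and does not construct a contour. Writing alternating sums as residues
is the classical N{\o}rlund--Rice device \cite{FS}. That the saddle point equation
is quadratic with a Gram determinant as discriminant, and that Schl\"afli's formula
identifies the critical value, are ideas from the volume formulas of Murakami--Yano
\cite{MY}, Murakami--Ushijima \cite{MU} and Murakami \cite{Mu}. We give a short
derivation of the identities we need. Saddle point methods have also been applied
to Racah sums with terms of constant sign \cite{CM}, and to the modular double,
whose $6j$ symbol is an integral by definition \cite{LMSWY}.

Let $G=(\cos l_{ab})$ be the Gram matrix of $\tau$, let $A_a^2$ be its minor with
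row and column $a$ deleted ($A_a\ge0$), and let $\theta_{ab}$ be the exterior
dihedral angles. We keep the lettering of \cite{TW}, where there is no case (c).

\begin{theorem}\label{main}
Suppose that $\tau$ exists, and let $k\to\infty$.
\begin{enumerate}
\item[(a)] If $\tau$ is non-degenerate, then
\[
s(k)=\frac{2\pi\,\bigl(\cos(\phi(k)+\pi/4)+o(1)\bigr)}{r(k)^{3/2}(\det G)^{1/4}},
\]
where, with $\theta_{ab}(k)$ the exterior dihedral angles of $\tau(k)$,
\[
\phi(k)=\frac{r(k)}{2\pi}\Bigl(\sum_{a<b}\theta_{ab}(k)l_{ab}(k)+2\Vol(\tau(k))\Bigr).
\]
\item[(b)] If $\tau$ is degenerate and its faces are non-degenerate, then
\[
s(k)=r(k)^{-4/3}\,\frac{2^{2/3}\,3^{-2/3}\,\pi^{4/3}}{\Gamma(2/3)}\,
\frac{\varepsilon(k)+o(1)}{(A_1A_2A_3A_4)^{1/6}} .
\]
Here $\varepsilon(k)=\cos(k\sum\theta_{ab}j_{ab})=\pm1$ if some $\theta_{ab}$ equals
$\pi$. If all $\theta_{ab}$ vanish, then $\varepsilon(k)=2\cos(\pi r(k)+\pi/3)$,
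which is $(-1)^{r(k)}$ for integer $r$.
\item[(d)] If $l_{ab}=0$ and $l_{ac},l_{bd}\in(0,\pi)$, then
\[
s(k)\sim(-1)^{k(j_{bc}+j_{cd}+j_{bd})}\,\pi\,r(k)^{-1}(\sin l_{ac}\sin l_{bd})^{-1/2}.
\]
\item[(e)] If the vertices lie in the order $a,b,c,d$ on a geodesic of length at
most $\pi$, and $l_{ac},l_{bd}\in(0,\pi)$, then
\[
s(k)\sim(-1)^{2kj_{ad}}\,\pi\,r(k)^{-1}(\sin l_{ac}\sin l_{bd})^{-1/2}.
\]
\item[(f)] If $l_{ab}=0$, $l_{ac}\in\{0,\pi\}$ and $l_{bd}\in(0,\pi)$, then
\[
s(k)\sim(-1)^{k(j_{bc}+j_{cd}+j_{bd})}\,\pi^{1/2}r(k)^{-1/2}(\sin l_{bd})^{-1/2}.
\]
The sign is $(-1)^{2kj_{bd}}$ if $l_{ac}=0$ and $(-1)^{k(r-2)}$ if $l_{ac}=\pi$.
\item[(g)] If every edge has length $0$ or $\pi$, then $s(k)=1$ when all lengths
vanish and $s(k)=(-1)^{k(r-2)}$ otherwise.
\end{enumerate}
\end{theorem}

\begin{remark}\label{corr}
Every configuration in the main theorem of \cite{TW} is covered. The statement in
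the arXiv version of that paper needs the following corrections, which are made
above.

(i) The phase there contains $-2\Vol$, owing to a sign in Schl\"afli's formula for
exterior angles. The derivative of the phase used in the proof there is that of
our $\phi$. To test the sign, take $r=6$ and all $j_{ab}=1$, so that
$\theta_{ab}=l_{ab}(k)=\pi/2$ and $\Vol=\pi^2/8$. The sum \eqref{racah} below is
then proportional to $\sum_n(-1)^n([n]!\,[k-n]!)^{-4}$, which vanishes for odd $k$.
For such $k$ the cosine in (a) is $0$, whereas with $-2\Vol$ it would be $\pm1$.

(ii) In (b) the constant there contains $3^{-1/3}$, because a factor $3$ is inverted
in an application of l'H\^opital's rule. The factor $\varepsilon(k)$ for the case
that all $\theta_{ab}$ vanish is also missing.

(iii) Case (f) there includes some configurations that belong to (d) and have order
$k^{-1}$, such as two pairs of coincident vertices, or a vanishing edge opposite an
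edge of length $\pi$. The sign $(-1)^{k(r-2)}$ is absent from (f) and (g).

The error in (a) has to be additive, as the example in (i) shows.
\end{remark}

Section 2 fixes notation. Section 3 converts the Racah sum to an integral, and
Section 4 finds the saddle point and the path. Parts (a) and (b) are proved in
Sections 5 and 6. The remaining parts, where the sum has a single term, are treated
in Section 7. Section 8 lists some questions.

\section{Background}

\subsection{Racah's formula}

Put $h=\pi/r(k)$, $[n]=\sin(nh)/\sin h$ and $[n]!=[1][2]\cdots[n]$. Let $m_a$ be the
sum of the labels $kj$ on the face opposite the vertex $a$. Let $n_1,n_2,n_3$ be
their sums over the quadrilaterals obtained by omitting the pairs of edges
$\{12,34\}$, $\{13,24\}$, $\{14,23\}$ respectively. Note that $\sum m_a=\sum n_b$.
In the normalization of \cite{TW}, the $q$-analog of Racah's formula \cite{KR} reads
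\begin{equation}\label{racah}
s(k)=\Delta\sum_{z=\max m_a}^{\min n_b}
\frac{(-1)^z[z+1]!}{\prod_{a=1}^4[z-m_a]!\,\prod_{b=1}^3[n_b-z]!},
\qquad
\Delta^2=\frac{\prod_{a,b}[n_b-m_a]!}{\prod_a[m_a+1]!},
\end{equation}
with $\Delta>0$. The twelve numbers $n_b-m_a$ are the numbers $k(j+j'-j'')$, where
$j,j',j''$ are the labels of a face. The formula is symmetric in the four vertices.

\subsection{Spherical tetrahedra}

Until Section 7 we assume that the faces of $\tau$ are non-degenerate. Let
$\alpha_1,\dots,\alpha_4$ and $\beta_1,\beta_2,\beta_3$ be the semiperimeters of the
faces and quadrilaterals, numbered as above, and set $\beta_4=\pi$. The strict
triangle inequalities and the bound $2\pi$ on perimeters give
\begin{equation}\label{ineq}
0<\beta_b-\alpha_a<\pi\quad(1\le a,b\le4),\qquad\text{and we have}\quad
\sum_{b=1}^4\beta_b-\sum_{a=1}^4\alpha_a=\pi .
\end{equation}
For the lengths $l_{ab}(k)$ these quantities are $\alpha_a(k)=h(m_a+\frac32)$ and
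$\beta_b(k)=h(n_b+2)$, $b\le3$. Since $l_{ab}(k)=l_{ab}+O(h)$, they also satisfy
\eqref{ineq} for large $k$.

We use two elementary identities. The first is Heron's: if $2p=x+y+z$, then
\begin{multline}\label{heron}
1-\cos^2x-\cos^2y-\cos^2z+2\cos x\cos y\cos z\\
=4\sin p\,\sin(p-x)\sin(p-y)\sin(p-z).
\end{multline}
For the sides of a face this is $A_a^2$. Second, suppose that vectors $U,V$ in a
plane have inner products $U_0,V_0$ and $U_1,V_1$ with two unit vectors of that
plane which make an angle $l$. Then
\begin{equation}\label{dot}
(U\cdot V)\sin^2l=U_0V_0+U_1V_1-(U_0V_1+U_1V_0)\cos l .
\end{equation}

Let $v_1,\dots,v_4\in\R^4$ be the vertices and $c_{ab}=\cos l_{ab}$. The components
of $v_3,v_4$ orthogonal to $v_1,v_2$ have lengths $A_4/\sin l_{12}$ and
$A_3/\sin l_{12}$, and make the angle $\pi-\theta_{12}$. Applying \eqref{dot} to the
components in the plane of $v_1,v_2$, and computing the volume spanned by the
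$v_a$, we get
\begin{align}
A_3A_4\cos\theta_{12}&=c_{13}c_{14}+c_{23}c_{24}
-c_{12}(c_{13}c_{24}+c_{14}c_{23})-c_{34}\sin^2l_{12},\label{cos}\\
A_3A_4\sin\theta_{12}&=\sin l_{12}\,(\det G)^{1/2}.\label{sin}
\end{align}

Non-degenerate tetrahedra correspond to positive definite matrices $G$ with unit
diagonal, so they form a connected open set of lengths. On this set Schl\"afli's
formula \cite[p.~281]{Mi} states that $2\,d\Vol=\sum l_{ab}\,d(\pi-\theta_{ab})$.
Equivalently,
\begin{equation}\label{schlafli}
dS=\sum\theta_{ab}\,dl_{ab},\qquad\text{where }S=\sum\theta_{ab}l_{ab}+2\Vol .
\end{equation}

\section{The Racah sum as an integral}

\subsection{Residues}

Let $\HH$ be the open upper half-plane. Call the points $x_z=h(z+\frac32)$,
$z\in\Z$, \emph{nodes}. They are the zeros of $\cos(r(k)x)$. Define
\[
F(x)=\frac{(-1)^{n_1+n_2+n_3}\Delta}{\pi r(k)\sin h}\;
\frac{\cos^2(r(k)x)\,\prod_{n=-1}^{m_4-1}\sin(x-x_n)}
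{\prod_{a=1}^3\prod_{n=m_a}^{n_a}\sin(x-x_n)} .
\]

\begin{proposition}\label{res}
Let $p,p'$ be real numbers, not nodes, with
\[
\max_b\beta_b(k)-\pi<p<\max_a\alpha_a(k),\qquad
\min_{b\le3}\beta_b(k)<p'<\min_a\alpha_a(k)+\pi .
\]
If $\gamma$ runs from $p$ to $p'$ through $\HH$, then
$s(k)=-r(k)^{-1}\Im\int_\gamma F(x)\,dx$.
\end{proposition}

\begin{proof}
The poles of $F$ are real, and in $[p,p']$ the denominator vanishes only at nodes.
The factor $\cos^2$ has a double zero at each node. So $x_z$ can be a pole only if
all three products in the denominator vanish there and the product in the numerator
does not, which forces $\max m_a\le z\le\min n_b$. Near such a node, up to factors
tending to $1$,
\begin{gather*}
\prod_{n=m_a}^{n_a}\frac{\sin(x-x_n)}{\sin h}
=\frac{x-x_z}{\sin h}\,(-1)^{n_a-z}[z-m_a]!\,[n_a-z]!,\\
\cos^2(r(k)x)=r(k)^2(x-x_z)^2,
\end{gather*}
and $\prod_{n=-1}^{m_4-1}[z-n]=[z+1]!/[z-m_4]!$. Since $\sum m_a=\sum n_b$, the
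powers of $\sin h$ cancel, and the residue is $1/h$ times the $z$-th term of
\eqref{racah}, including the factor $\Delta$. Now integrate over $\bar\gamma-\gamma$,
using that $F$ is real on $\R$.
\end{proof}

\subsection{Asymptotics of the integrand}

On $\HH$ let
\[
\lambda(x)=i(\pi/2-x)+\log\frac{1-e^{2ix}}2,\qquad\Lambda(x)=\int_0^x\lambda(t)\,dt .
\]
Thus $\lambda$ is the branch of $\log\sin x$ that is real on $(0,\pi)$, and $\Lambda$
is continuous on $\overline\HH$. We have $\lambda(x-\pi)=\lambda(x)+i\pi$. For
$x\in\HH$ the function $\Im\lambda(x-c)$ is strictly increasing in $c\in\R$, because
$\Im\cot<0$ on $\HH$. Define
\begin{align*}
T&=\frac12\sum_{a=1}^4\Bigl(\sum_{b=1}^3\Lambda(\beta_b-\alpha_a)-\Lambda(\alpha_a)\Bigr),
\qquad B(x)=\exp\Bigl(-\frac12\sum_{a=1}^4\lambda(x-\alpha_a)\Bigr),\\
\Phi(x)&=T+\Lambda(x)+\sum_{b=1}^3\bigl(\Lambda(x-\beta_b)+i\pi\beta_b\bigr)
-\sum_{a=1}^4\Lambda(x-\alpha_a)-2\pi ix .
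\end{align*}
We write $T_k,B_k,\Phi_k$ for the same expressions formed with the lengths
$l_{ab}(k)$.

\begin{lemma}\label{asym}
Uniformly for bounded $x$ with $y=\Im x\ge h$,
\[
F(x)=B_k(x)\exp\bigl(\Phi_k(x)/h+O(h/y)\bigr).
\]
\end{lemma}

\begin{proof}
Stirling's formula, together with the midpoint rule for the smooth function
$\log(t^{-1}\sin t)$, gives
\[
\prod_{n=1}^N\sin(nh)=(2\pi/h)^{1/2}\exp\bigl(\Lambda(Nh+h/2)/h+O(h)\bigr)
\]
for $Nh$ in a compact subset of $(0,\pi)$. Hence $\Delta=4\pi^2\exp(T_k/h+O(h))$.

The midpoint rule also gives
\[
\sum_{n=m}^{m'}\lambda(x-x_n)=\frac1h\int_{x_m-h/2}^{x_{m'}+h/2}\lambda(x-t)\,dt+O(h/y)
\]
on intervals of length at most $\pi$, since the error is at most
$\frac h8\int_0^\pi|\sin(x-t)|^{-2}dt=\pi h/(4\sinh2y)$. For the products in $F$ the
intervals are $[0,\alpha_4(k)-h/2]$ and $[\alpha_a(k)-h/2,\beta_a(k)]$, $a\le3$. As
$\lambda'=O(1/y)$, moving the four endpoints $\alpha_a(k)-h/2$ to $\alpha_a(k)$
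produces the factor $B_k(x)\exp O(h/y)$. Finally,
\[
\cos^2(r(k)x)=\tfrac14\exp\bigl(-2\pi ix/h+O(h/y)\bigr),\qquad
(-1)^{n_b}=e^{i\pi\beta_b(k)/h}.\qedhere
\]
\end{proof}

\section{Geometry of the saddle point}

Differentiating $\Phi$ and recalling that $\beta_4=\pi$, we find
\begin{equation}\label{dphi}
\Phi'(x)=\sum_{b=1}^4\lambda(x-\beta_b)-\sum_{a=1}^4\lambda(x-\alpha_a)-3\pi i,
\qquad e^{\Phi'(x)}=1-\frac{D(x)}{\Pi(x)},
\end{equation}
where
\[
\Pi(x)=\prod_{a=1}^4\sin(x-\alpha_a),\qquad D(x)=\Pi(x)+\prod_{b=1}^4\sin(x-\beta_b).
\]
By \eqref{ineq}, $D$ is positive at every $\alpha_a$.

\subsection{The saddle point equation}

Put
\begin{align*}
M&=4\sin\alpha_3\,\sin\alpha_4\,\sin(\alpha_3-l_{12})\sin(\alpha_4-l_{12}),\\
N&=4\sin(\alpha_3-l_{14})\sin(\alpha_3-l_{24})\sin(\alpha_4-l_{13})\sin(\alpha_4-l_{23}).
\end{align*}
These are positive, and $MN=A_3^2A_4^2$ by \eqref{heron}.

\begin{lemma}\label{alg}
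There are real constants $c,\delta$ and $\rho\ge0$ such that
$D(x)=c-\rho\cos(2x-\delta)$ and $16(c^2-\rho^2)=\det G$. At any zero $x$ of $D$,
\[
w:=\frac{\sin(x-\beta_2)\sin(x-\beta_3)}{\sin(x-\alpha_3)\sin(x-\alpha_4)}
=(N/M)^{1/2}e^{\pm i\theta_{12}} .
\]
\end{lemma}

\begin{proof}
Write $l=l_{12}$, $l'=l_{34}$ and $e(t)=(\cos t,\sin t)$. Define $U,V\in\R^2$ by
\begin{align*}
U\cdot e(0)&=\cos\beta_1,& U\cdot e(l)&=\cos(\alpha_4-\alpha_3),\\
V\cdot e(0)&=\cos(\alpha_1-\alpha_2),& V\cdot e(l)&=\cos(\beta_2-\beta_3).
\end{align*}
We claim that
\begin{equation}\label{UV}
\begin{gathered}
(|U|^2-1)\sin^2l=M,\qquad(|V|^2-1)\sin^2l=N,\\
(U\cdot V-\cos l')\sin^2l=A_3A_4\cos\theta_{12}.
\end{gathered}
\end{equation}
The first two follow from \eqref{dot} and \eqref{heron}, the latter applied to the
triples $(\beta_1,\alpha_4-\alpha_3,l)$ and $(\alpha_1-\alpha_2,\beta_2-\beta_3,l)$.
The third follows from \eqref{dot} and \eqref{cos}, because the product formula for
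cosines gives
\[
U_0V_0+U_1V_1=c_{13}c_{14}+c_{23}c_{24},\qquad
U_0V_1+U_1V_0=c_{13}c_{24}+c_{14}c_{23}.
\]

Now let $\eta=2x-\beta_1$, $X=U-e(\eta)$ and $Y=V-e(\eta-l')$, and extend the inner
product complex bilinearly. The sums $\alpha_3+\alpha_4$, $\alpha_1+\alpha_2$ and
$\beta_2+\beta_3$ exceed $\beta_1$ by $l$, $l'$ and $l+l'$ respectively. Therefore
\begin{align*}
X\cdot e(0)&=2\sin x\,\sin(x-\beta_1),& X\cdot e(l)&=2\sin(x-\alpha_3)\sin(x-\alpha_4),\\
Y\cdot e(0)&=2\sin(x-\alpha_1)\sin(x-\alpha_2),& Y\cdot e(l)&=2\sin(x-\beta_2)\sin(x-\beta_3).
\end{align*}
If $U'$ denotes $U$ rotated through the angle $l'$, it follows that
\[
\frac{4D}{\sin l}=\det(Y,X)=\det(V,U)+\sin l'+\det(U'-V,e(\eta)).
\]
So $D$ has the stated form, and
\begin{align*}
\frac{16(c^2-\rho^2)}{\sin^2l}&=(\det(V,U)+\sin l')^2-|U'-V|^2\\
&=(|U|^2-1)(|V|^2-1)-(U\cdot V-\cos l')^2 .
\end{align*}
By \eqref{UV} and \eqref{sin} this equals $\det G/\sin^2l$.

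At a zero of $D$ we have $X\cdot e(l)\ne0$ and $\det(Y,X)=0$, so $Y=wX$. This says
that $V-wU=e(\eta-l')-w\,e(\eta)$. Taking the inner product of each side with itself
and using \eqref{UV} gives $Mw^2-2(MN)^{1/2}w\cos\theta_{12}+N=0$.
\end{proof}

Since $\det G\ge0$ and $D(\alpha_1)>0$, we have $c\ge\rho$ and $c>0$. Hence $D$ has
at most one zero in $\overline\HH$ modulo $\pi$. If $x_*$ is such a zero, then
$\rho>0$, $c=\rho\cosh(2\Im x_*)$, and
\begin{equation}\label{factor}
D(x)=2\rho\sin(x-x_*)\sin(x-\bar x_*),\qquad D'(x_*)=\tfrac i2(\det G)^{1/2}.
\end{equation}
In particular $x_*$ is real exactly when $\tau$ is degenerate.

\subsection{The path}

Let $\alpha^*\ge\xi_-$ be the two largest of $\alpha_1,\dots,\alpha_4$, and let
$\beta^*\le\xi_+$ be the two smallest of $\beta_1,\dots,\beta_4$. The intervals
$J_-=(\xi_-,\alpha^*)$ and $J_+=(\beta^*,\xi_+)$ may be empty. For
$\xi\in[\xi_-,\xi_+]$, formulas \eqref{ineq} and \eqref{dphi} give
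\begin{align}
\lim_{y\to0^+}\Im\Phi'(\xi+iy)&=\pi\bigl(1-\#\{a:\alpha_a>\xi\}-\#\{b:\beta_b<\xi\}\bigr),
\label{bottom}\\
\lim_{y\to\infty}\Im\Phi'(\xi+iy)&=-2\pi\quad\text{uniformly in }\xi.\label{top}
\end{align}
In \eqref{bottom} a point equal to $\xi$ is counted with weight $\hh$. The function
$\Phi$ continues holomorphically across $J_\pm$, and $\Phi'$ is real there. Write
$u=\Re\Phi$.

\begin{proposition}\label{path}
For each $\xi\in[\xi_-,\xi_+]$, the function $y\mapsto u(\xi+iy)$ on $[0,\infty)$
attains its minimum at a single point $y(\xi)$. The curve $C(\xi)=\xi+iy(\xi)$ is
continuous and has real endpoints. Along it, $u$ attains its maximum only at an
interior point $x_*$, and $\Phi'(x_*)=D(x_*)=0$. If $\tau$ is non-degenerate then
$\Re\Phi''(x_*)<0$. If $\tau$ is degenerate then $x_*\in J_-\cup J_+$.
\end{proposition}

\begin{proof}
Fix $\xi$ and let $\Psi(y)=\Im\Phi'(\xi+iy)=-\partial u/\partial y$. With $t=\tanh y$,
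the number $e^{\Phi'(\xi+iy)}$ is a positive multiple of
\[
P(t)=-\prod_{b=1}^4\bigl(\sin(\xi-\beta_b)+it\cos(\xi-\beta_b)\bigr)
\prod_{a=1}^4\bigl(\sin(\xi-\alpha_a)-it\cos(\xi-\alpha_a)\bigr).
\]
So $\Psi$ is an argument of $P$, and $\Im P$ is an odd polynomial of degree at most
seven. It vanishes at $t=1$ by \eqref{top}.

Suppose that $\Psi$ has a zero $y_1>0$, corresponding to $t_1$. By \eqref{top},
$\Psi$ takes the value $-\pi$ at some $t_2\in(t_1,1)$. Then $\Im P$ is not
identically zero and has the seven roots $0,\pm t_1,\pm t_2,\pm1$. These are
therefore simple, and there are no others. So there are just two possibilities:
\begin{enumerate}
\item[(I)] $\Psi$ has a single zero $y_1>0$, is positive before it and negative
after it, $\Re\Phi''(\xi+iy_1)=\Psi'(y_1)<0$, and $t=0$ is a simple root of $\Im P$;
\item[(II)] $\Psi<0$ for all $y>0$.
\end{enumerate}
The unique minimum point is $y(\xi)=y_1$ in the first case and $y(\xi)=0$ in the
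second. Uniqueness implies continuity, because $u$ is continuous and tends to
$+\infty$ uniformly in $\xi$ as $y\to\infty$.

At $\xi=\xi_-$, either $\xi_-<\alpha^*$ and $\Psi(0^+)<0$ by \eqref{bottom}, or
$\xi_-=\alpha^*$ and $t^2$ divides $P$. Both exclude (I), so $y(\xi_-)=0$. Likewise
$y(\xi_+)=0$. For interior $\xi$, formula \eqref{bottom} shows that (II) can occur
only on $J_\pm$. Thus at every interior point of $C$ the function $\Phi$ is
holomorphic and $\Phi'$ is real.

Let $g(\xi)=u(C(\xi))$. By minimality,
\[
u(\xi'+iy(\xi'))-u(\xi+iy(\xi'))\le g(\xi')-g(\xi)\le u(\xi'+iy(\xi))-u(\xi+iy(\xi)).
\]
Hence $g'(\xi)=\Phi'(C(\xi))$ in the interior. The function $e^{\Phi'}$ has a pole at
$\xi_-$ and a zero at $\xi_+$, so the continuous function $g'$ goes from $+\infty$ to
$-\infty$. Each zero of $g'$ gives a zero of $D$ in $\overline\HH$, and
$\xi_+-\xi_-<\pi$. So $g'$ has exactly one zero, which is the maximum point. The last
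two assertions follow from \eqref{factor} and the alternative (I), (II).
\end{proof}

\subsection{The critical value}

Below, partial derivatives of $\Phi$ in the lengths are taken with $x$ fixed.

\begin{proposition}\label{crit}
We have $u(x_*)=0$ and $(\partial\Phi/\partial l_{ab})(x_*)=\frac i2\theta_{ab}$. If
$\tau$ is non-degenerate then, with the principal square root,
\[
\Phi(x_*)=\tfrac i2S,\qquad
B(x_*)\,(-\Phi''(x_*))^{-1/2}=\sqrt2\,e^{-i\pi/4}(\det G)^{-1/4}.
\]
\end{proposition}

\begin{proof}
The point $x_*$ is the only zero of $D$ in $\overline\HH$ with real part in
$(\xi_-,\xi_+)$. So it depends continuously on $\tau$, and smoothly where $\tau$ is
non-degenerate. A degenerate $\tau$ is the limit of the non-degenerate tetrahedra
with Gram matrices $(1-\epsilon)G+\epsilon I$. We may therefore assume that $\tau$
is non-degenerate, and by symmetry that $ab=12$. Then
\[
2\frac{\partial\Phi}{\partial l_{12}}
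=\lambda(x-\alpha_3)+\lambda(x-\alpha_4)-\lambda(x-\beta_2)-\lambda(x-\beta_3)
+2\pi i+\frac12\log\frac NM ,
\]
where the last term comes from $T$. By Lemma \ref{alg}, at $x_*$ this is a logarithm
of $e^{\pm i\theta_{12}}$. The numbers
$\psi_{ba}=\Im(\lambda(x_*-\beta_b)-\lambda(x_*-\alpha_a))$ lie in $(0,\pi)$, by
\eqref{ineq} and the monotonicity of $\Im\lambda$. Since $\Phi'(x_*)=0$, the
imaginary part of our logarithm is
\[
2\pi-\psi_{23}-\psi_{34}=\psi_{11}+\psi_{42}-\pi .
\]
The left side is positive and the right side is less than $\pi$. So the logarithm is
$i\theta_{12}$.

By \eqref{schlafli} and $\Phi'(x_*)=0$, the difference $\Phi(x_*)-\frac i2S$ is
constant. Next, \eqref{dphi} and \eqref{factor} give
$-\Phi''(x_*)\Pi(x_*)=\frac i2(\det G)^{1/2}$. Hence
\begin{equation}\label{arg}
\arg(-\Phi''(x_*))+\sum_a\Im\lambda(x_*-\alpha_a)\in\frac\pi2+2\pi\Z,
\end{equation}
where the argument is taken in $(-\pi/2,\pi/2)$. By continuity this expression is
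constant too.

To find the two constants, let all lengths equal $\epsilon\to0$. Then
$\frac32\epsilon<\Re x_*<2\epsilon$. For fixed $y>0$ we have
$\Phi'(\Re x_*+iy)\to-2\pi i$, so that $\Im x_*<y$ eventually. Thus $x_*\to0$, and
both $\Phi(x_*)$ and $S$ tend to zero. Moreover each $\Im\lambda(x_*-\alpha_a)$ lies
in $(0,\pi/2)$. So \eqref{arg} lies in $(-\pi/2,5\pi/2)$ and equals $\pi/2$, which
proves the last formula.
\end{proof}

\section{A non-degenerate tetrahedron}

\subsection{Laplace's method}

This subsection applies to both (a) and (b). Near $x_*$,
\[
\Phi(x)=\Phi(x_*)-\kappa(x-x_*)^\nu+\cdots .
\]
If $\tau$ is non-degenerate then $\nu=2$ and $\Re\kappa>0$. If $\tau$ is degenerate
then $D$ has a double zero, so $\nu=3$ and $\kappa$ is real and non-zero. In either
case exactly two unit vectors $\omega$ with $\kappa\omega^\nu>0$ point from $x_*$
into $\overline\HH$. They can be named so that $\Re\omega_-<0<\Re\omega_+$.

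\begin{proposition}\label{laplace}
As $k\to\infty$,
\[
s(k)=-\frac{(h/|\kappa|)^{1/\nu}\,\Gamma(1+1/\nu)}{r(k)}
\Bigl(\Im\bigl(B(x_*)\,e^{\Phi_k(x_*)/h}(\omega_+-\omega_-)\bigr)+o(1)\Bigr),
\]
and
\begin{equation}\label{shift}
\Phi_k(x_*)=\Phi(x_*)+\frac i2\sum\theta_{ab}\,(l_{ab}(k)-l_{ab})+O(h^2).
\end{equation}
\end{proposition}

\begin{proof}
Equation \eqref{shift} is Taylor's formula combined with Proposition \ref{crit}. In
particular $|e^{\Phi_k(x_*)/h}|\to1$.

Choose a local coordinate $\zeta$ with $\Phi-\Phi(x_*)=-\kappa\zeta^\nu$, real on
$\R$ if $\nu=3$. It shows that near $x_*$ the set $\{u<0\}\cap\overline\HH$ consists
of two sectors, containing the directions $\omega_\pm$. On the vertical line through
$x_*$ we have $u\ge0$, so one sector lies on each side of this line. Hence $C$
arrives through the sector of $\omega_-$ and leaves through that of $\omega_+$.

We can therefore replace $C$ by a fixed polygonal path in $\overline\HH$ with the
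following properties. It runs from a real point slightly left of $\xi_-$ to a real
point slightly right of $\xi_+$. It has $u<0$ except at $x_*$. Near $x_*$ it consists
of two segments $x_*+t\omega'_\pm$, $t\ge0$, with $\omega'_\pm$ close to $\omega_\pm$,
which lie in $\HH$ for $t>0$.

Translate this path by $ih$. Join each end to $\R$ by a horizontal segment of length
at most $h$, followed by a vertical segment ending midway between two nodes. For
large $k$ the resulting path $\gamma$ satisfies the hypotheses of Proposition
\ref{res}. On the vertical segments $|F(\xi+iy)|=O(|F(\xi+ih)|)$. Indeed, the factors
of the numerator increase in modulus with $y$, and the squared modulus of the
denominator changes by a factor of at most
\[
\prod_{a=1}^3\prod_{n=m_a}^{n_a}\Bigl(1+\frac{\sinh^2h}{\sin^2(\xi-x_n)}\Bigr)=O(1).
\]
Now $\Phi_k\to\Phi$ uniformly on bounded sets, and $B_k=O(h^{-2})$ for $\Im x\ge h$.
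So by Lemma \ref{asym} the part of $\gamma$ outside any fixed neighborhood of $x_*$
contributes an exponentially small amount.

Near $x_*$ we have $\Phi_k'-\Phi'=O(h)$. For $x=x_*+ih+h^{1/\nu}t\omega'_\pm$ this
gives
\[
\frac{\Phi_k(x)-\Phi_k(x_*)}h
=-\kappa(\omega'_\pm t)^\nu+O\bigl(h^{1/\nu}(t^{\nu+1}+t)+h\bigr).
\]
In a small enough neighborhood the real part is at most $c_1-c_2t^\nu$ with $c_2>0$.
The error $O(h/\Im x)$ in Lemma \ref{asym} is bounded and tends to zero for each
$t>0$. The proposition follows by dominated convergence, since
\[
\int_0^\infty e^{-\kappa(\omega'_\pm t)^\nu}\omega'_\pm\,dt
=\omega_\pm|\kappa|^{-1/\nu}\,\Gamma(1+1/\nu).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main} (a)}

Here $\kappa=-\hh\Phi''(x_*)$ and
$|\kappa|^{-1/2}(\omega_+-\omega_-)=2\kappa^{-1/2}$. By \eqref{shift},
\eqref{schlafli} and Proposition \ref{crit},
\[
\Phi_k(x_*)/h=\frac i{2h}S(\tau(k))+O(h)=i\phi(k)+O(h).
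\]
Propositions \ref{laplace} and \ref{crit} now give
\[
s(k)=-\frac{(2\pi h)^{1/2}}{r(k)}\cdot\frac{\sqrt2}{(\det G)^{1/4}}
\bigl(\sin(\phi(k)-\pi/4)+o(1)\bigr).
\]
Since $h=\pi/r(k)$, this is the formula claimed. \qed

\section{A flat tetrahedron with non-degenerate faces}

We prove Theorem \ref{main} (b). Now $x_*\in J_\pm$. By \eqref{dphi} and
\eqref{factor}, $D(x)=2\rho\sin^2(x-x_*)$ and $\kappa=2\rho/(3\Pi(x_*))$. Evaluating
$D$ at the four points $\alpha_a$ and using \eqref{heron}, we get
\[
(2\rho)^4\,\Pi(x_*)^2=\prod_{a,b=1}^4\sin(\beta_b-\alpha_a)=4^{-4}(A_1A_2A_3A_4)^2 .
\]
Since $|B|=|\Pi|^{-1/2}$, it follows that
\begin{equation}\label{amp}
|B(x_*)|\,|\kappa|^{-1/3}=12^{1/3}(A_1A_2A_3A_4)^{-1/6}.
\end{equation}

It remains to find the phase. We have $\Im\Lambda(t)=\pi t$ on $[-\pi,0]$ and
$\Im\Lambda(t)=0$ on $[0,\pi]$. Hence $\Im\Phi(x)=\pi x$ on $[\alpha^*,\beta^*]$. As
$\Im\Phi$ is constant on $J_\pm$, we obtain $\Im\Phi(x_*)=\pi\sigma$, where
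$\sigma=\alpha^*$ if $x_*\in J_-$ and $\sigma=\beta^*$ if $x_*\in J_+$. This stays
true when the lengths vary slightly and $x_*$ is held fixed. By Proposition
\ref{crit} and \eqref{shift},
\[
\theta_{ab}=2\pi\,\frac{\partial\sigma}{\partial l_{ab}},\qquad
\Phi_k(x_*)=i\pi\sigma(k)+O(h^2).
\]
Let $E=\exp\bigl(i\arg B(x_*)+i\pi\sigma(k)/h\bigr)(\omega_+-\omega_-)$. There are
three cases.

\emph{A face: $\sigma=\alpha_a$.} The angles are $\pi$ on the edges of this face and
$0$ elsewhere. We have $\kappa<0$, $\omega_-=-1$, $\omega_+=e^{i\pi/3}$,
$\arg B(x_*)=-\pi/2$ and $\sigma(k)/h=m_a+\frac32$. So
$E=(-1)^{m_a}\sqrt3\,e^{-5\pi i/6}$.

\emph{A quadrilateral: $\sigma=\beta_b$ with $b\le3$.} The angles are $\pi$ on the
edges of this quadrilateral and $0$ elsewhere. We have $\kappa>0$,
$\omega_-=e^{2\pi i/3}$, $\omega_+=1$, $B(x_*)>0$ and $\sigma(k)/h=n_b+2$. So
$E=(-1)^{n_b}\sqrt3\,e^{-i\pi/6}$.

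\emph{The remaining case: $\sigma=\beta_4=\pi$.} All angles vanish. The computation
is the previous one with $\sigma(k)/h=r(k)$, and
$E=\sqrt3\,e^{i\pi r(k)-i\pi/6}$.

In each case $-\Im E=\frac{\sqrt3}2\varepsilon(k)$. By Proposition \ref{laplace} and
\eqref{amp},
\[
s(k)=r(k)^{-4/3}(12\pi)^{1/3}\,\frac{\sqrt3}2\,\Gamma(4/3)\,
\frac{\varepsilon(k)+o(1)}{(A_1A_2A_3A_4)^{1/6}} .
\]
The reflection formula gives $\frac{\sqrt3}2\Gamma(4/3)=\pi/(3\Gamma(2/3))$, and
(b) follows. \qed

\section{Vanishing edges or collinear vertices}

In these cases, as observed in \cite{TW}, the sum \eqref{racah} has one term.

Suppose that $j_{12}=0$. Then $j_{13}=j_{23}$ and $j_{14}=j_{24}$. We have
$m_1=m_2=n_2=n_3=:z$, together with $m_3=2kj_{24}$, $m_4=2kj_{13}$ and
$n_1=m_3+m_4$. The only term is $(-1)^zK$, where
\[
K=\frac{[z+1]!}{[z-m_3]!\,[z-m_4]!\,[n_1-z]!},\qquad\text{and}\qquad
\Delta^2=\frac{K^{-2}}{[m_3+1][m_4+1]} .
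\]
Hence
\begin{equation}\label{zero}
s(k)=(-1)^{k(j_{23}+j_{34}+j_{24})}\bigl([2kj_{13}+1][2kj_{24}+1]\bigr)^{-1/2}.
\end{equation}

Suppose next that the vertices lie in the order $1,2,3,4$ on a geodesic of length at
most $\pi$, so that $j_{ab}+j_{bc}=j_{ac}$ for $a<b<c$. Then
$m_2=m_3=n_2=n_3=2kj_{14}=:z$, while $m_1=2kj_{24}$ and $m_4=2kj_{13}$. The only term
is $(-1)^zK$, where now
\[
K=\frac{[z+1]!}{[2kj_{12}]!\,[2kj_{23}]!\,[2kj_{34}]!},\qquad\text{and}\qquad
\Delta^2=\frac{K^{-2}}{[m_1+1][m_4+1]} .
\]
Hence
\begin{equation}\label{line}
s(k)=(-1)^{2kj_{14}}\bigl([2kj_{13}+1][2kj_{24}+1]\bigr)^{-1/2}.
\end{equation}

Finally, $[2kj_{ab}+1]=\sin l_{ab}(k)/\sin h$. This is asymptotic to
$r(k)\sin(l_{ab})/\pi$ if $0<l_{ab}<\pi$, and equals $1$ if $l_{ab}$ is $0$ or $\pi$.
So \eqref{line} gives (e), and \eqref{zero} gives (d) and (f). It also gives (g),
because in that case some two vertices coincide. The signs in (f) and (g) follow
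because a face with an edge of length $\pi$ has label sum $k(r-2)$. This completes
the proof of Theorem \ref{main}. \qed

\section{Questions}

\begin{enumerate}
\item Can the integral of Proposition \ref{res} be estimated uniformly as a face
degenerates? Some $\alpha_a$ and $\beta_b$ then collide modulo $\pi$, and Lemma
\ref{asym} would have to be refined.
\item When $\det G<0$, the zeros of $D$ are real and simple. Does the path of
Proposition \ref{path} give the exact rate of decay in the classically forbidden
case?
\item For real $q$ the function $F$ has an analog built from hyperbolic sines. Does
the same root count prove the hyperbolic formulas stated in \cite{TW}?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{CM} Q.~Chen and J.~Murakami, \emph{Asymptotics of quantum $6j$ symbols},
arXiv:1706.04887.

\bibitem{De} R.~Detcherry, \emph{Geometric quantization and semi-classical limits of
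pairings of TQFT vectors}, arXiv:1412.4333.

\bibitem{FS} P.~Flajolet and R.~Sedgewick, \emph{Mellin transforms and asymptotics:
finite differences and Rice's integrals}, Theoret. Comput. Sci. 144 (1995), 101--124.

\bibitem{GBV} J.~S.~Geronimo, O.~Bruno and W.~Van Assche, \emph{WKB and turning point
theory for second-order difference equations}, Oper. Theory Adv. Appl. 154 (2004),
101--138.

\bibitem{Gu} R.~Gurau, \emph{The Ponzano--Regge asymptotic of the $6j$ symbol: an
elementary proof}, arXiv:0808.3533.

\bibitem{KR} A.~N.~Kirillov and N.~Yu.~Reshetikhin, \emph{Representations of the
algebra $U_q(sl(2))$, $q$-orthogonal polynomials and invariants of links}, in
Infinite-dimensional Lie algebras and groups, World Scientific, 1989, 285--339.

\bibitem{LMSWY} T.~Liu, S.~Ming, X.~Sun, B.~Wu and T.~Yang, \emph{Turaev--Viro
invariant from the modular double of $\mathrm U_q\mathfrak{sl}(2;\R)$},
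arXiv:2508.05120.

\bibitem{MP} J.~March\'e and T.~Paul, \emph{Toeplitz operators in TQFT via skein
theory}, arXiv:1108.0629.

\bibitem{Mi} J.~Milnor, \emph{The Schl\"afli differential equality}, in Collected
papers, Vol.~1, Publish or Perish, 1994, 281--295.

\bibitem{MT} S.~Mizoguchi and T.~Tada, \emph{Three-dimensional gravity from the
Turaev--Viro invariant}, Phys. Rev. Lett. 68 (1992), 1795--1798.

\bibitem{Mu} J.~Murakami, \emph{Volume formulas for a spherical tetrahedron},
arXiv:1011.2584.

\bibitem{MU} J.~Murakami and A.~Ushijima, \emph{A volume formula for hyperbolic
tetrahedra in terms of edge lengths}, J. Geom. 83 (2005), 153--163.

\bibitem{MY} J.~Murakami and M.~Yano, \emph{On the volume of a hyperbolic and
spherical tetrahedron}, Comm. Anal. Geom. 13 (2005), 379--400.

\bibitem{PR} G.~Ponzano and T.~Regge, \emph{Semiclassical limit of Racah
coefficients}, in Spectroscopic and group theoretical methods in physics,
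North-Holland, 1968, 1--58.

\bibitem{Ro} J.~Roberts, \emph{Classical $6j$-symbols and the tetrahedron}, Geom.
Topol. 3 (1999), 21--66.

\bibitem{SG} K.~Schulten and R.~G.~Gordon, \emph{Semiclassical approximations to
$3j$- and $6j$-coefficients for quantum-mechanical coupling of angular momenta},
J. Math. Phys. 16 (1975), 1971--1988.

\bibitem{TW} Y.~U.~Taylor and C.~T.~Woodward, \emph{$6j$ symbols for
$U_q(\mathfrak{sl}_2)$ and non-Euclidean tetrahedra}, arXiv:math/0305113.

\end{thebibliography}

\end{document}
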